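\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\conf}[2]{\langle #1,#2\rangle}

\title{Three-Phase Clocks and Universality in Automata Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of automata networks is strongly universal if it simulates all networks of bounded degree with constant slowdown and linear size. R\'ios-Wilson and Theyssier proved that the Game of Life on undirected graphs is such a family, using a theory of gadget glueing and a chain of simulations between sets of Boolean gates. We give a direct proof of about one page. Attaching a nine-node clock to a node turns it into a NOR gate that can be alive only one step out of three, and three layers of such gates evaluate any transition table. The slowdown is $3$, whatever the alphabet and the degree. As a complement, we use transition tables to shorten the proof of their general criterion, that a family with coherent monotone gadgets is strongly universal.
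\end{abstract}

\section{Introduction}

In an automata network, the nodes of a finite graph repeatedly update their states by looking at their neighbors. R\'ios-Wilson and Theyssier \cite{RT22} introduced \emph{strong universality} to express that a family of such networks reproduces every other one at constant cost. They showed that it implies exponential periods and transients, as well as PSPACE-hardness of long-term prediction and of reachability. Their development leads to one concrete theorem, which is our main subject: the Game of Life, played on arbitrary finite undirected graphs, is strongly universal \cite[\S5.5.1]{RT22}.

The obstacle is that edges have no direction, so a gate is influenced by the gates it is meant to drive. We remove the obstacle by making sure that these gates are dead whenever their influence would matter.

\subsection{Motivating examples}

Undirected edges can be a real limitation: symmetric threshold networks only have periods $1$ and $2$ under parallel updates \cite{GO80}. An external schedule can restore a direction. With block-sequential updates, prediction for majority networks is PSPACE-complete \cite{GMST16}, and symmetric signed conjunctive networks are strongly universal \cite{RT21}. The idea is old in hardware, where Goto's parametron circuits use three excitation phases to push signals one way through two-way couplings \cite{Goto59}. We borrow this three-phase principle, and have the Life rule generate the phases itself.

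Without a schedule, the usual method is to design wires and gates that withstand feedback. This was done for Life on the grid \cite{DR99}, for totalistic rules on graphs \cite{GAMR21}, and recently for symmetric rules on cubic graphs under a different notion of universality \cite{CCDM26a,CCDM26b}. The closest work is \cite{RT22} itself, which contains the only proof of the theorem that we know. It goes from bounded-degree networks to synchronized dual-rail monotone circuits, then to monotone gates of fan-in and fan-out exactly two, then to NOR gates, and finally to Life. The last step uses a NOR gadget of delay $6$, built from wires and six-layer clocks, and glueing lemmas to assemble its copies. The idea of obtaining NOR from three live clock neighbors is already present in that gadget.

\subsection{Our contributions}

\begin{enumerate}
\item We prove that Life networks are strongly universal (Theorem~\ref{thm:life}), with the definitions of \cite{RT22} and without using any earlier result. The proof is Section~\ref{sec:life}. It needs no wires, no glueing and no fan-out or synchronization gadgets, and its only case check is a table with three rows. The slowdown is $3$, whereas in \cite{RT22} it depends on the alphabet and the degree.
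\item In Section~\ref{sec:gadgets}, which is independent of Section~\ref{sec:life}, we reprove the general criterion of \cite[\S5.4]{RT22} (Theorem~\ref{thm:criterion}), and the fact that strong universality implies universality (Proposition~\ref{prop:universal}). The gain there is in the treatment of Boolean circuits. The glueing argument is that of \cite{RT22}, carried out in a single pass.
\end{enumerate}

\section{Automata networks, simulation and universality}

The definitions below are those of \cite[\S\S3--4]{RT22}.

\subsection{Automata networks and families}

An \emph{automata network} is a map $F:Q^V\to Q^V$, with $Q$ and $V$ finite. The family $\BB_{Q,\Delta}$ consists of the networks over $Q$ with a communication graph of degree at most $\Delta$. Such a network is represented by this graph and the transition tables of its nodes. We always write it as
\begin{equation}\label{eq:table}
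F(x)_v=f_v(x[v]),\qquad x[v]=\bigl(x_{u_1(v)},\dots,x_{u_\Delta(v)}\bigr),\qquad f_v:Q^\Delta\to Q,
\end{equation}
where $u_1(v),\dots,u_\Delta(v)$ lists the in-neighbors of $v$, padded with copies of $v$ that $f_v$ ignores. Each node occurs at most $2\Delta$ times in these lists altogether.

The \emph{Life network} of a finite simple undirected graph has states $1$ (alive) and $0$ (dead). A node is alive at the next step if and only if it has exactly three live neighbors, or it is alive and has exactly two. The network is represented by its graph. (The labeled graphs of \cite{RT22} also repeat the rule at each node, which can be printed in logarithmic space.)

\subsection{Universal families}

\begin{definition}
A network $G:R^{V'}\to R^{V'}$ \emph{simulates} $F:Q^V\to Q^V$ in time $T$ if there are a partition of $V'$ into blocks $(D_v)_{v\in V}$ and injective maps $p_v:Q\to R^{D_v}$ such that the \emph{block embedding} $\phi$, defined by $\phi(x)|_{D_v}=p_v(x_v)$, satisfies $G^T\circ\phi=\phi\circ F$.

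A family $\FF$ simulates a family $\mathcal H$ in time $T$ and space $S$ if a logarithmic-space algorithm, given a network of $\mathcal H$ with $n$ nodes, outputs $T(n)$, a network of $\FF$ with $S(n)$ nodes that simulates it in time $T(n)$, and the block embedding.
\end{definition}

Nodes on which $\phi(x)$ does not depend on $x$ can be put in any block. Simulations compose, since block embeddings and logarithmic-space algorithms do.

\begin{definition}
A family is \emph{strongly universal} if, for all $Q$ and $\Delta\ge1$, it simulates $\BB_{Q,\Delta}$ in constant time and linear space. It is \emph{universal} if, for all $Q$ and every polynomial $P$, it simulates in polynomial time and space the networks $Q^n\to Q^n$ given by Boolean circuits of size at most $P(n)$, for a fixed binary encoding of $Q$.
\end{definition}

\section{Clocks and the Game of Life}\label{sec:life}

\subsection{Clocked graphs}

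Let $\Gamma$ be a graph whose vertices, called \emph{gates}, are partitioned into three independent sets $W_0,W_1,W_2$. Indices are taken modulo $3$.

\begin{definition}
The \emph{clocked graph} $\Gamma^*$ is obtained from $\Gamma$ by giving each gate $g$ its own \emph{clock}, made of three new triples of nodes $X$, $U$, $R$. The triples $U$ and $R$ are triangles, every node of $X$ is joined to every node of $U$, and $g$ is joined to every node of $U\cup R$ (Figure~\ref{fig:clock}). The clock is in \emph{phase} $0$, $1$ or $2$ when its set of live nodes is $U\cup R$, $X\cup U\cup R$ or $X\cup R$, respectively.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,n/.style={circle,draw,fill=white,inner sep=2.5pt}]
\node[n] (x1) at (0,1) {}; \node[n] (x2) at (0,0) {}; \node[n] (x3) at (0,-1) {};
\node[n] (u1) at (2,1) {}; \node[n] (u2) at (2.7,0) {}; \node[n] (u3) at (2,-1) {};
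\node[n] (r1) at (7,1) {}; \node[n] (r2) at (6.3,0) {}; \node[n] (r3) at (7,-1) {};
\node[n] (g) at (4.5,0) {$g$};
\foreach \i in {1,2,3}{
  \foreach \j in {1,2,3}{\draw (x\i)--(u\j);}
  \draw (g)--(u\i); \draw (g)--(r\i);}
\draw[very thick] (u1)--(u2) (u2)--(u3) (u3)--(u1) (r1)--(r2) (r2)--(r3) (r3)--(r1);
\draw[dashed] (g)--(4,1.3) (g)--(4.5,1.3) (g)--(5,1.3);
\node at (4.5,1.6) {edges of $\Gamma$};
\node at (0,-1.5) {$X$}; \node at (2,-1.5) {$U$}; \node at (7,-1.5) {$R$};
\end{tikzpicture}
\caption{A gate and its clock.}\label{fig:clock}
\end{figure}

For $Y\subseteq W_i$, let $\conf{i}{Y}$ be the configuration of $\Gamma^*$ in which the live gates are those of $Y$ and, for each $j$, the clocks of the gates of $W_j$ are in phase $i-j$. Let $N(Y)$ be the set of gates with a neighbor in $Y$.

\begin{lemma}\label{lem:clock}
The Life network $L$ of $\Gamma^*$ satisfies
\[L\conf{i}{Y}=\conf{i+1}{W_{i+1}\setminus N(Y)}\qquad\text{for all $i$ and all }Y\subseteq W_i.\]
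\end{lemma}

\begin{proof}
In $\conf iY$, a gate $g$ is dead unless its clock is in phase $0$. In that phase, call its state $\varepsilon\in\{0,1\}$. The numbers of live neighbors are as follows.
\begin{center}
\begin{tabular}{cl ccc c}
\toprule
&&\multicolumn{3}{c}{live neighbors of a node of}& live neighbors of $g$\\
phase&live clock nodes&$X$&$U$&$R$&in its clock\\
\midrule
$0$&$U\cup R$&$3$&$2+\varepsilon$&$2+\varepsilon$&$6$\\
$1$&$X\cup U\cup R$&$3$&$5$&$2$&$6$\\
$2$&$X\cup R$&$0$&$3$&$2$&$3$\\
\bottomrule
\end{tabular}
\end{center}
So $R$ always survives. In phase $0$, $X$ is born and $U$ survives. In phase $1$, $X$ survives and $U$ dies. In phase $2$, $X$ dies and $U$ is born. Hence every clock advances by one phase.

A gate outside $W_{i+1}$ has its clock in phase $0$ or $1$. It has at least six live neighbors, so it is dead at the next step. A gate of $W_{i+1}$ has its clock in phase $2$. Its live neighbors are three clock nodes and its neighbors in $Y$, so it is alive at the next step exactly when it has no neighbor in $Y$.
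\end{proof}

\subsection{Game of Life is strongly universal}

By Lemma~\ref{lem:clock}, the layers take turns, each computing NORs of the previous one. Three turns suffice to look up a transition table. We use the classical device of one gate per state and one gate per row of the table, in the spirit of the realization of finite automata by neural nets \cite{Minsky67}.

\begin{theorem}\label{thm:life}
The family of Life networks is strongly universal. More precisely, for all $Q$ and $\Delta\geq1$, it simulates $\BB_{Q,\Delta}$ in time $3$ and space $10\,(2|Q|+|Q|^\Delta)\,n$.
\end{theorem}

\begin{proof}
Let $F:Q^V\to Q^V$ be written as in \eqref{eq:table}. With $v\in V$, $q\in Q$ and $\sigma\in Q^\Delta$, let $\Gamma$ have the layers
\[W_0=\{a_{v,q}\},\qquad W_1=\{b_{v,q}\},\qquad W_2=\{c_{v,\sigma}\},\]
and the following edges:
\begin{itemize}
\item $a_{v,q}$ is joined to $b_{v,q}$;
\item $c_{v,\sigma}$ is joined to $b_{u_j(v),\sigma_j}$ for $j=1,\dots,\Delta$;
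\item $c_{v,\sigma}$ is joined to $a_{v,q}$ for every $q\ne f_v(\sigma)$.
\end{itemize}
Put $\phi(x)=\conf{0}{\{a_{v,x_v}:v\in V\}}$. Three applications of Lemma~\ref{lem:clock} give
\begin{align*}
L\phi(x)&=\conf{1}{\{b_{v,q}:v\in V,\ q\ne x_v\}},\\
L^2\phi(x)&=\conf{2}{\{c_{v,x[v]}:v\in V\}},\\
L^3\phi(x)&=\conf{0}{\{a_{v,f_v(x[v])}:v\in V\}}=\phi(F(x)).
\end{align*}
Indeed, for the first line, $b_{v,q}$ has a live neighbor in $W_0$ exactly when $q=x_v$. For the second, $c_{v,\sigma}$ has no live neighbor in $W_1$ exactly when $\sigma_j=x_{u_j(v)}$ for all $j$. For the third, the only gate of $W_2$ that can be a live neighbor of $a_{v,q}$ is $c_{v,x[v]}$, and it is a neighbor exactly when $q\ne f_v(x[v])$.

Let $D_v$ consist of the gates with first index $v$ and their clocks. These sets partition $\Gamma^*$, and each has $10\,(2|Q|+|Q|^\Delta)$ nodes. The restriction of $\phi(x)$ to $D_v$ depends only on $x_v$ and determines it, so $\phi$ is a block embedding. Finally, a node of $\Gamma^*$ is named by some $v$ and a label from a fixed finite set, and adjacency is decided by reading one neighbor list or one table entry. Thus $\Gamma^*$ and $\phi$ can be output in logarithmic space.
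\end{proof}

\begin{remark}
The degree of $\Gamma^*$ is bounded in terms of $Q$ and $\Delta$. If connected graphs are required, order the gates cyclically and, for each two consecutive gates, add a dead node joined to both of their triangles $R$. It always has six live neighbors, so it stays dead and affects nothing. The factor $10$ becomes $11$.
\end{remark}

\section{Gadgets and glueing}\label{sec:gadgets}

The proof of Theorem~\ref{thm:life} is now complete. We turn to the statements of \cite{RT22} that apply to arbitrary families.

\subsection{Strong universality implies universality}

We synchronize a circuit by the standard trick of stacking copies of it (compare \cite[\S6.2]{GHR95}). A blank symbol takes care of resetting it.

\begin{proposition}\label{prop:universal}
Every strongly universal family is universal.
\end{proposition}

\begin{proof}
Let $F:Q^V\to Q^V$ be given by a circuit of size at most $P(n)$, where $n=|V|$. For each $v\in V$, add an input gate $v$ with values in $Q$, gates extracting its bits, and a gate $o_v$ decoding $F(x)_v$. Express constants through an input bit, replace large fan-ins and fan-outs by chains of gates, and pad a wire with identity gates. This yields, in logarithmic space, a circuit with exactly $s=s(n)$ gates for a fixed polynomial $s$. Its degree is bounded in terms of $Q$, and its only gates without arguments are the inputs. Extend the gate functions to $Q\cup\{0,1,\bot\}$ in any way that returns $\bot$ whenever an argument is $\bot$.

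Define a network $H$ whose nodes are the pairs $(g,i)$, with $g$ a gate and $0\le i<s$. We call $i$ the layer of the node.
\begin{itemize}
\item For $i\geq1$, the node $(g,i)$ applies $g$ to the copies of its arguments in layer $i-1$. If $g$ is an input, it copies $(g,i-1)$.
\item The node $(v,0)$ copies $(o_v,s-1)$. The other nodes of layer $0$ always take the value $\bot$.
\end{itemize}
Encode $x$ by putting $x_v$ on $(v,0)$ and $\bot$ everywhere else. By induction, at time $t$ all layers other than $t\bmod s$ contain only $\bot$. Moreover, for $t<s$, the node $(g,t)$ then holds the value of $g$ on $x$ whenever $g$ has depth at most $t$. All depths are less than $s$, so at time $s$ we obtain the encoding of $F(x)$.

Thus $H$ simulates $F$ in time $s$. It has $s^2$ nodes, and its alphabet and degree bound depend only on $Q$. A strongly universal family simulates $H$ in constant time and linear space, and we compose the two simulations.
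\end{proof}

\begin{corollary}
The family of Life networks is universal.
\end{corollary}

\subsection{Monotone networks}

A \emph{monotone network} is given by a loopless directed multigraph with all in-degrees and out-degrees equal to $2$, whose vertices are gates labeled $\AND$ or $\OR$. The nodes of the network are the arcs, called \emph{wires}. At each step, both wires leaving a gate take the value of that gate on the two wires entering it. These are the $\GG_{m,2}$-networks of \cite{RT22}. The gate set $\GG_m$ of that paper is larger, as it also allows fan-in or fan-out $1$.

\begin{lemma}\label{lem:monotone}
Monotone networks are strongly universal. For fixed $Q$ and $\Delta$, the numbers of $\AND$ gates and of $\OR$ gates in the simulating network are fixed multiples of $n$.
\end{lemma}

\begin{proof}
The two wires leaving a gate will always agree, and we call their value the state of the gate. Let $F$ be as in \eqref{eq:table}. Take vertices $a_{v,q}$ and $c_{v,\sigma}$, with the arcs
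\[a_{u_j(v),\sigma_j}\to c_{v,\sigma}\quad(1\le j\le\Delta),\qquad\qquad c_{v,\sigma}\to a_{v,f_v(\sigma)}.\]
All in-degrees and out-degrees are at most $2^h$, for a constant $h\ge1$ with $2^h\ge2\Delta|Q|^\Delta$.

Make each $a_{v,q}$ the root of a complete binary in-tree and of a complete binary out-tree, both of depth $h$. Make each $c_{v,\sigma}$ the root of an in-tree of a fixed shape, with at most two children per vertex and exactly $\Delta$ leaves, all at depth $h$. Move the head of each original arc to a leaf of its own in the corresponding in-tree, and do the same with the tails at the vertices $a_{v,q}$ and their out-trees. Label $\AND$ the vertices of in-degree $2$ in the trees of the $c_{v,\sigma}$. Label $\OR$ all other vertices, an empty $\OR$ being $0$.

All in-degrees and out-degrees are now at most $2$. The vertices form $T=3h+2$ cyclically ordered layers, with the $a_{v,q}$ in layer $0$ and every arc leading to the next layer. Encode $x$ by setting the gates $a_{v,x_v}$ to $1$ and all others to $0$. A layer of zeros produces a layer of zeros, so at time $t$ only layer $t\bmod T$ can be nonzero. At time $2h+1$, the gate $c_{v,\sigma}$ is $1$ exactly when $\sigma=x[v]$. Hence at time $T$ we obtain the encoding of $F(x)$.

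It remains to raise all degrees to $2$. With $N$ vertices and $M$ arcs, there are $m=2N-M$ missing outgoing arcs and equally many missing incoming arcs. The latter are all at $\OR$ gates, and $m\geq2$ because each leaf of an in-tree misses at least one. Add a directed cycle of $\AND$ gates $z_1,\dots,z_m$ in state $0$. Send the $k$-th missing outgoing arc to $z_k$, and draw the $k$-th missing incoming arc from $z_k$. The cycle stays at $0$ and feeds only $\OR$ gates, so the computation is unchanged.

The block of $v$ consists of the wires leaving the trees with first index $v$; the wires leaving the cycle go in any block. The numbers $N$, $M$ and $m$, and the number of gates of each type, are fixed multiples of $n$. Leaves and missing arcs are assigned by counting, so the construction takes logarithmic space.
\end{proof}

\subsection{Coherent gadgets}

We restate the notions of \cite[\S5.3]{RT22} for monotone gates. Fix a finite set $C=C_i\sqcup C_o$. A \emph{gadget} is an automata network with some marked disjoint copies of $C$, its \emph{ports}, each declared an input or an output. It \emph{owns} all of its nodes except the $C_o$ parts of its inputs and the $C_i$ parts of its outputs. To \emph{glue} two disjoint gadgets is to identify some inputs of each with outputs of the other, one to one. An identified node keeps the local map of the gadget that owns it, and the unused ports are the ports of the result.

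\begin{definition}\label{def:coherent}
A family $\FF$ has \emph{coherent monotone gadgets} if there are gadgets $F_{\AND}$ and $F_{\OR}$, each with two inputs, two outputs and a \emph{context} pattern on its non-port nodes, together with distinct patterns $s_0,s_1$ on $C$ and, for all bits $p,p'$, a sequence $\tau_{p,p'}$ of $T+1$ patterns on $C$ leading from $s_p$ to $s_{p'}$, such that the following hold.
\begin{enumerate}
\item Every network built from copies of the two gadgets by disjoint unions and glueings is in $\FF$.
\item Let $g\in\{\AND,\OR\}$. Give each port $e$ of $F_g$ two bits $p_e,p'_e$, so that on both outputs $p'_e$ is the value of $g$ on the bits $p$ of the two inputs. Then some sequence $x^0,\dots,x^T$ of configurations of $F_g$ reads $\tau_{p_e,p'_e}$ on each port $e$, shows the context at times $0$ and $T$, and satisfies $x^{t+1}_u=F_g(x^t)_u$ for all $t<T$ and all owned nodes $u$.
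\end{enumerate}
\end{definition}

This is the notion of coherent $\GG_{m,2}$-gadgets. A family with coherent $\GG_m$-gadgets has them in particular.

\begin{theorem}\label{thm:criterion}
A family with coherent monotone gadgets contains a subfamily of bounded degree which, represented by graphs and transition tables, is strongly universal and universal.
\end{theorem}

\begin{proof}
Let $H$ be a monotone network. Take one gadget per gate, and identify the two ports at the ends of each wire. Since no wire is a loop, the resulting network $K$ can be built by adding one gadget at a time, so $K\in\FF$. Each node of $K$ lies in at most two gadgets and is owned by exactly one. Hence $K$ has bounded degree and can be output in logarithmic space.

Encode a configuration $y$ of $H$ by putting $s_{y_w}$ on the port of each wire $w$, and the contexts elsewhere. This is a block embedding. Give each wire $w$ the bits $y_w$ and $H(y)_w$, and choose in each gadget the sequence provided by Definition~\ref{def:coherent}. These sequences agree on shared ports, so together they form a sequence of configurations of $K$. Every node obeys its local map, because it does so in the gadget that owns it. The sequence is therefore an orbit, and it leads in $T$ steps from the encoding of $y$ to that of $H(y)$.

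Now take for $H$ the networks of Lemma~\ref{lem:monotone}. The size of $K$ is the total number of owned nodes, which is a fixed multiple of $n$. This gives strong universality, and Proposition~\ref{prop:universal} gives universality.
\end{proof}

\begin{remark}
The criterion is also restated in \cite{RT22} for families represented by labeled undirected graphs, by converting the output format. When the gadgets are labeled graphs and are glued as such, the algorithm above prints the labeled graph directly. We do not study format conversions beyond this.
\end{remark}

\section{Perspectives}

\paragraph{Other rules.}
Lemma~\ref{lem:clock} uses only part of the Life rule: birth with three live neighbors and never with more, survival with two or three, and death with zero, five or six. Theorem~\ref{thm:life} therefore holds for every life-like rule with these properties. Which other rules admit a clock that is insensitive to the gate it controls?

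\paragraph{Time and degree.}
Three phases are what allows a gate to tell its predecessors from its successors. We do not know whether a different construction achieves slowdown $2$. It would also be interesting to find the least $d$ for which Life networks of maximum degree $d$ are strongly universal.

\end{document}
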